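\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ts}{\otimes}
\newcommand{\lspan}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\title{A short proof of rank additivity for small three-way tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczy\'nski, Postinghel and Rupniewski proved that the rank of a direct sum of two three-way tensors is the sum of their ranks when one summand is small, in any of three senses. We give a short proof that uses only elementary linear algebra and works over every field. Additivity holds if one summand lies in $\kk^n\ts\kk^3\ts\kk^3$, or is concise with rank exceeding one of its dimensions by at most $3$, or has rank at most $7$.
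\end{abstract}

\section{Introduction}

A bilinear map, such as the product of two matrices, is described by a tensor $p\in A\ts B\ts C$, where $A,B,C$ are finite dimensional vector spaces over a field $\kk$. The number of multiplications in an optimal bilinear algorithm for the map is the \emph{rank} $R(p)$, the least $r$ for which $p=\sum_{i=1}^r a_i\ts b_i\ts c_i$. Strassen \cite{Str} conjectured that nothing is saved by evaluating two maps in disjoint variables together. Shitov \cite{Shi} showed that this is false in general, which leaves the following question.

\begin{problem}[additivity of the rank]\label{prob}
Let $p'\in A'\ts B'\ts C'$ and $p''\in A''\ts B''\ts C''$, and let $p'\oplus p''$ denote their sum in $(A'\oplus A'')\ts(B'\oplus B'')\ts(C'\oplus C'')$. Under what conditions is
\begin{equation}\label{eq_add}
R(p'\oplus p'')=R(p')+R(p'')\,?
\end{equation}
\end{problem}

Ja'Ja' and Takche \cite{JT} proved \eqref{eq_add} when one of the six spaces has dimension at most $2$. Further cases form the main theorem of Buczy\'nski, Postinghel and Rupniewski \cite{BPR}. Our purpose is to give a simple proof of that theorem, in the following slightly stronger form.

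\begin{thm}\label{thm_main}
In the setting of Problem~\ref{prob}, over an arbitrary field $\kk$, each of the following conditions implies \eqref{eq_add}:
\begin{itemize}
\item[(i)] $\dim B''\le 3$ and $\dim C''\le 3$;
\item[(ii)] $R(p'')\le\dim A''+3$, and there is no proper subspace $\tilde A\subset A''$ with $p''\in\tilde A\ts B''\ts C''$;
\item[(iii)] $R(p'')\le 7$.
\end{itemize}
The same is true after permuting the three factors or the two summands.
\end{thm}

\begin{rem}
In \cite{BPR}, part (i) is stated over $\RR$ and $\CC$, and part (ii) over any field with $2$ in place of $3$. Part (iii) is stated with $6$ in place of $7$, over $\RR$ and over algebraically closed fields of characteristic $\ne2$. That article also has a separate theorem on border rank, which we do not discuss.
\end{rem}

The proof in \cite{BPR} sorts the matrices of a minimal decomposition into seven types, removes two of the types by ``repletion'' and ``digestion'', and treats the resulting hook-shaped spaces by induction. It then calls on \cite{JT} and on the maximal rank bounds of \cite{SMS,BH}. Rupniewski \cite{Rup} developed this method further and covered pairs of complex tensors that both have rank at most $7$.

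More recently, Li \cite[Prop.~3.3]{Li1} gave a criterion for additivity in which terms of a decomposition are eliminated by projections in several factors, the terms being selected by the matroid union theorem; see also \cite[Lem.~3.1]{Li3}. Over $\RR$ and $\CC$, Li \cite[Thm~3.1 and Cor.~3.4]{Li2} obtains (ii) with $4$ in place of $3$ and, using \cite{SMS}, (iii) with $8$ in place of $7$. For these two fields, therefore, we claim no new case of additivity.

The projections we use are those of \cite{Li1}. The simplification lies in selecting the terms. We look at the $B''\ts C''$ blocks of the terms modulo the space of slices of $p''$. For part (ii) as stated in \cite{BPR}, \emph{any} two blocks that are independent modulo this space will do. One more paragraph produces three suitable blocks, and with three a crude rank bound for spaces of $3\times3$ matrices is enough for (i) and (iii). Thus the reductions of \cite{BPR,Rup}, the matroid union theorem, and the theorems of \cite{JT,SMS,BH} are all avoided. No step below depends on a cited result.

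\subsection{Overview}
Section~\ref{sec_slices} recalls the passage from tensors to spaces of matrices and proves two upper bounds on rank. Section~\ref{sec_sums} gives a lower bound on the rank of a direct sum in terms of a suitable set of blocks. In Section~\ref{sec_additivity} we find such a set and deduce Theorem~\ref{thm_main}.

\section{Slices and their ranks}\label{sec_slices}

\subsection{Slices and conciseness}
We regard elements of $B\ts C$ as matrices and write $\lspan{\cdot}$ for the linear span. The \emph{rank} $R(W)$ of a subspace $W\subset B\ts C$ is the least number of rank one matrices whose span contains $W$.

A tensor $p\in A\ts B\ts C$ is a linear map $A^*\to B\ts C$, and its image $W=p(A^*)$ is the \emph{space of slices} of $p$. Given matrices $s_i$, one can write $p=\sum a_i\ts s_i$ exactly when $W$ lies in the span of the $s_i$. Hence $R(p)=R(W)$.

The tensor $p$ is \emph{$A$-concise} if it does not lie in $\tilde A\ts B\ts C$ for any proper subspace $\tilde A\subset A$. Since $p(\alpha)=0$ means $p\in(\ker\alpha)\ts B\ts C$, this is equivalent to $\dim W=\dim A$.

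Applying linear maps to the factors cannot increase rank. Inclusions and projections then show that rank does not change when the factors are enlarged.

\subsection{Hyperplanes and spaces of $3\times3$ matrices}
Let $e_i$ denote the standard basis vectors. The first lemma is well known.

\begin{lem}\label{lem_hyperplane}
Every hyperplane in $B\ts C$ is spanned by rank one matrices.
\end{lem}

\begin{proof}
In suitable bases the hyperplane has equation $w_{11}+\dots+w_{tt}=0$ for some $t\ge1$. It is spanned by the matrices $e_i\ts e_j$ with $i\ne j$ or $i=j>t$, together with $(e_1+e_i)\ts(e_1-e_i)$ for $2\le i\le t$.
\end{proof}

The second lemma is used only for parts (i) and (iii) of Theorem~\ref{thm_main}. It takes the place of the sharper and harder bound $\dim W+2$, which holds over $\RR$ and $\CC$ \cite{SMS} but fails over the field with two elements \cite{BH}. For earlier elementary upper bounds on rank over general fields, see \cite{How}.

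\begin{lem}\label{lem_33}
Every subspace $W\subset\kk^3\ts\kk^3$ satisfies $R(W)\le\dim W+3$.
\end{lem}

\begin{proof}
Put $d=\dim W$. The cases $d=0$ and $d\ge6$ are trivial, and for $d=5$ Lemma~\ref{lem_hyperplane} gives $R(W)\le8$.

Let $M\simeq\kk^2\ts\kk^2$ consist of the matrices whose first row and first column vanish. If $w_{11}=1$, then $w$ is congruent modulo $M$ to a rank one matrix, namely the product of its first column and its first row. Moreover, unless the entry $w_{11}$ vanishes on all of $W$, the elements of $W$ with $w_{11}=1$ span $W$.

Suppose $1\le d\le3$. Permute rows and columns so that $w_{11}$ does not vanish on all of $W$. Then $W$ lies in the span of $d$ rank one matrices and $d$ elements of $M$. The latter lie in a hyperplane of $M$, so $R(W)\le d+3$ by Lemma~\ref{lem_hyperplane}.

Suppose $d=4$. Some nonzero element of $W$ has zero first row. It is singular, so after column operations its first column is zero too. Thus $\dim(W+M)/M\le3$. If $w_{11}$ does not vanish on all of $W$, then $W+M$ is spanned by $M$ and at most three rank one matrices, so $R(W)\le4+3$. Otherwise $e_1\ts e_2$ and $e_1\ts e_3$ account for the first rows of all elements of $W$. The last two rows lie in a hyperplane of $\kk^2\ts\kk^3$, so $R(W)\le2+5$ by Lemma~\ref{lem_hyperplane}.
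\end{proof}

\section{Direct sums and projections}\label{sec_sums}

\begin{notation}\label{notation}
For $p'$ and $p''$ as in Problem~\ref{prob}, let $W''\subset B''\ts C''$ be the space of slices of $p''$. Fix a decomposition
\[
p'\oplus p''=\sum_{i=1}^r a_i\ts b_i\ts c_i,\qquad r=R(p'\oplus p'').
\]
Let $a_i'',b_i'',c_i''$ be the components of $a_i,b_i,c_i$ in $A'',B'',C''$, and put $s_i=b_i''\ts c_i''$. Projecting onto $A''\ts B''\ts C''$ gives
\[
p''=\sum_{i=1}^r a_i''\ts s_i,\qquad\text{hence}\qquad W''\subset\lspan{s_1,\dots,s_r}.
\]
We call a set $J\subset\{1,\dots,r\}$ \emph{admissible} if
\begin{itemize}
\item the matrices $s_j$, $j\in J$, are linearly independent modulo $W''$, and
\item at least one of the families $(b_j'')_{j\in J}$ and $(c_j'')_{j\in J}$ is linearly independent.
\end{itemize}
\end{notation}

The next inequality is a relative of \cite[Lem.~3.5]{BPR}. The second paragraph of its proof is the substitution method (see \cite[Prop.~3.1 and Thm~4.1]{LM}), applied in two factors as in \cite[Prop.~3.3]{Li1}.

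\begin{lem}\label{lem_projection}
If $J$ is admissible, then $r\ge R(p')+\dim W''+|J|$.
\end{lem}

\begin{proof}
By symmetry assume that the $b_j''$, $j\in J$, are independent. If $\alpha\in(A'')^*$ vanishes on every $a_i''$ with $i\notin J$, then
\[
p''(\alpha)=\sum_{j\in J}\alpha(a_j'')s_j\in W''\cap\lspan{s_j: j\in J}=0.
\]
So the annihilator of $\lspan{a_i'':i\notin J}$ lies in the kernel of $p''$, which has codimension $\dim W''$. Hence there is a set $I$ of $\dim W''$ indices, disjoint from $J$, such that the $a_i''$, $i\in I$, are independent.

The $a_i$, $i\in I$, are independent modulo $A'$, so some projection $\varphi$ of $A'\oplus A''$ onto $A'$ kills them all. Likewise some projection $\psi$ of $B'\oplus B''$ onto $B'$ kills all $b_j$, $j\in J$. Let $\pi$ be the projection onto $C'$ with kernel $C''$. The map $\varphi\ts\psi\ts\pi$ fixes $p'$, and it kills $p''$ because $\pi(C'')=0$. Therefore
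\[
p'=\sum_{i\notin I\cup J}\varphi(a_i)\ts\psi(b_i)\ts\pi(c_i),
\]
and $R(p')\le r-\dim W''-|J|$.
\end{proof}

\section{Admissible sets and additivity of the rank}\label{sec_additivity}

We keep Notation~\ref{notation}.

\subsection{Choosing at most three matrices}

\begin{prop}\label{prop_choice}
If $g\in\{0,1,2,3\}$ and $R(W'')\ge\dim W''+g$, then there is an admissible set with $g$ elements.
\end{prop}

\begin{proof}
The span of the $s_i$ contains $W''$ and has a basis of rank one matrices, so its dimension is at least $R(W'')$. After renumbering, $s_1,\dots,s_g$ are therefore independent modulo $W''$. If $g\le2$, then $\{1,\dots,g\}$ is admissible: two rank one matrices with proportional left factors and proportional right factors are themselves proportional.

Let $g=3$ and suppose that no triple is admissible. Then $b_1'',b_2'',b_3''$ are not all proportional, since otherwise $c_1'',c_2'',c_3''$ would be independent. Similarly $c_1'',c_2'',c_3''$ are not all proportional. Say $b_1'',b_2''$ are independent. If $c_1'',c_2''$ are proportional, then $c_3''$ is independent of each of them, while $b_3''$ is independent of at least one of $b_1'',b_2''$. So after renumbering we may assume that both pairs $b_1'',b_2''$ and $c_1'',c_2''$ are independent. Put
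\[
U=W''\oplus\lspan{s_1,s_2},\qquad M=\lspan{b_1'',b_2''}\ts\lspan{c_1'',c_2''}.
\]
Every $s_i$ lies in $U$ or in $M$, for otherwise $\{1,2,i\}$ would be admissible. Since $U\subset\lspan{s_1,\dots,s_r}$, it follows that
\[
U=\lspan{s_i: s_i\in U}+(U\cap M).
\]
As $\dim M=4$, the space $U\cap M$ is $\lspan{s_1,s_2}$, a hyperplane of $M$, or $M$ itself. By Lemma~\ref{lem_hyperplane} it is spanned by rank one matrices in each case, and hence so is $U$. Thus $R(W'')\le\dim U=\dim W''+2$, a contradiction.
\end{proof}

\begin{rem}
Part (ii) of Theorem~\ref{thm_main} as stated in \cite{BPR} needs only Lemma~\ref{lem_projection} and the first paragraph of this proof.
\end{rem}

\subsection{Additivity for a small summand}

\begin{thm}\label{thm_gap}
If $R(p'')\le\dim W''+3$, then $R(p'\oplus p'')=R(p')+R(p'')$.
\end{thm}

\begin{proof}
Proposition~\ref{prop_choice} provides an admissible set with $R(p'')-\dim W''$ elements, so Lemma~\ref{lem_projection} gives $r\ge R(p')+R(p'')$. For the reverse inequality, add minimal decompositions of $p'$ and $p''$.
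\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The hypothesis of Theorem~\ref{thm_gap} holds in case (i) by Lemma~\ref{lem_33}, and in case (ii) because $\dim W''=\dim A''$.

In case (iii), shrink $A'',B'',C''$ until $p''$ is concise in each factor. This changes none of the ranks. If all three dimensions are now at most $3$, apply (i). Otherwise permute the factors so that $\dim A''\ge4$. Then $R(p'')\le7\le\dim A''+3$, and (ii) applies.

The last assertion holds because \eqref{eq_add} is symmetric in the factors and in the summands.
\end{proof}

\end{document}
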